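\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\AGL}{{\rm AGL}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Dessins of type $(3,2,p)$, \\ and Singer cycles in products of conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Jones and Zvonkin that if $p=(q^n-1)/(q-1)>3$ is prime then $\PSL_n(q)$ is the monodromy group of a dessin of type $(3,2,p)$ and degree $p$. More precisely, for every prime $p\ge5$ we determine the number of dessins of type $(3,2,p)$ and degree $p$ or $p+1$ with any given passport and monodromy group, and we decide when this number is non-zero. The main step is a criterion, valid for all odd primes $n$ and all prime powers $q$, for an irreducible element of $\GL_n(q)$ to lie in a product of arbitrary conjugacy classes.
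\end{abstract}

\section{Introduction}

The ten plane trees drawn by Klein in 1879, in his work on transformations of order $11$, are in present-day language the dessins of type $(3,2,11)$ and degree $11$. Two of them have monodromy group $\PSL_2(11)$, and eight have ${\rm A}_{11}$. In~\cite{JZ} Jones and Zvonkin asked what becomes of this census when $11$ is replaced with an arbitrary prime $p$, and the degree is $p$ or $p+1$. They listed the groups which could occur, and found that the difficult ones are the groups $\PSL_n(q)$, where $p=(q^n-1)/(q-1)$ is what they called a \emph{projective prime}. They enumerated the corresponding dessins for $n=2$ and $3$, showed that some exist for $q=2$, and conjectured~\cite[\S10]{JZ} that some exist for every projective prime $p>3$. For the affine and alternating groups they obtained existence theorems. Here we prove their conjecture and complete the census in both degrees.

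The underlying problem is to write a Singer cycle as a product of elements from given conjugacy classes. It is known which of the groups ${\rm SL}_n(q)$ are $(2,3)$-generated~\cite{Pel}, and in some small dimensions there are explicit generators whose product has a prescribed characteristic polynomial (see~\cite{TT} and the references in~\cite{Pel}). Factorisations of Singer cycles have been counted when the factors are reflections~\cite{LRS,LV}, and when only the dimensions of their fixed spaces are given~\cite{LM}; see also~\cite{Gor}. Products of arbitrary classes are understood for $n=3$~\cite{Ore}, and there are results in all dimensions for pairs of cyclic or regular semisimple classes~\cite{Lev,Gow}. Elements of orders $2$ and $3$, with their large eigenspaces, are of the opposite kind. Over $\mathbb C$ the analogous question is the Deligne--Simpson problem~\cite{Sim,CBH}, and the inequality in our criterion is one of Simpson's conditions. The difficulty for us is to find solutions over the given finite field, however small it is.

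In Section~\ref{sec:count} we reduce the Frobenius formula to a pairing between two explicit polynomials. This is an alternating sum, and in Section~\ref{sec:pos} we rewrite it as a sum of non-negative terms. In Section~\ref{sec:prod} we deduce Theorem~\ref{th:classes}: for an odd prime $n$, and with two explicit exceptions, an irreducible element of $\GL_n(q)$ lies in a product of two or more non-central classes if and only if the determinants agree and the codimensions of the largest eigenspaces add up to at least $n$.

In Section~\ref{sec:proj} we apply this to dessins. Theorem~\ref{th:proj} gives the passports and the numbers of the dessins with monodromy group $\PSL_n(q)$, and in particular proves the conjecture. Sections~\ref{sec:aff} and~\ref{sec:alt} deal with the affine and alternating groups, and Section~\ref{sec:sum} collects the results. We make no progress on the number-theoretic conjecture in~\cite{JZ} that there are infinitely many projective primes.

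\section{Counting factorisations}\label{sec:count}

In Sections~\ref{sec:count}--\ref{sec:prod}, $n$ is an odd prime and $q$ is any prime power. We write $[i]=(q^i-1)/(q-1)$, we let $\qb dk$ denote the Gaussian binomial coefficient, and we put
\[(u)_i=(1-u)(1-qu)\cdots(1-q^{i-1}u).\]
Let $R_d$ be the space of real polynomials in $u$ of degree at most $d$, with the symmetric bilinear form
\begin{equation}\label{eq:form}
\Big\langle \sum_k A_ku^k,\ \sum_k B_ku^k\Big\rangle=\sum_{k=0}^d\frac{(-1)^kA_kB_k}{q^{k(k+1)/2}\qb dk}.
\end{equation}
The $q$-binomial theorem says that $(qu)_d=\sum_k(-1)^kq^{k(k+1)/2}\qb dk u^k$, so
\begin{equation}\label{eq:eval}
\langle (qtu)_d,\,B\rangle=B(t)\qquad(B\in R_d,\ t\in\mathbb R).
\end{equation}

Let $g\in\GL_n(q)$. For each irreducible factor $f$ of its characteristic polynomial let $d_f=\deg f$, and let $\ell_f$ be the dimension of the eigenspace of $g$, over $\overline{\F}_q$, belonging to a root of $f$. We call $g$ \emph{primary} if there is only one such $f$, and \emph{irreducible} if $d_f=n$. As $n$ is prime, a primary element is either irreducible or a scalar multiple of a unipotent element. Define
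\[m(g)=\max_f\ell_f,\qquad \nu(g)=n-m(g),\qquad
\Phi_g(u)=\prod_f\prod_{s=0}^{\ell_f-1}\big(1-(q^su)^{d_f}\big),\qquad P_g(u)=\frac{\Phi_g(u)}{1-u}.\]
We use the same notation for the conjugacy class of $g$. Note that $P_g(1)=0$ unless $g$ is primary. The polynomials $P_g$ will always be paired in $R_{n-1}$.

We need the following facts from Green's theory~\cite{Gre}; see~\cite[\S\S3--4]{LRS} for (A) and (C), and~\cite{Pra} for a convenient statement of (B).
\begin{itemize}
\item[(A)] For $0\le k<n$ the unipotent character $\chi_k$ labelled by the hook $(n-k,1^k)$ has degree $q^{k(k+1)/2}\qb{n-1}k$, and value $(-1)^k$ on irreducible elements. For $0\le k\le n$, parabolic induction of the Steinberg character of $\GL_k(q)$ and the principal character of $\GL_{n-k}(q)$ gives $\chi_k+\chi_{k-1}$, where $\chi_{-1}=\chi_n=0$.
\item[(B)] The cuspidal characters $\psi_\varphi$ correspond to the Galois orbits, of length $n$, of those characters $\varphi$ of $\F_{q^n}^*$ which do not factor through the norm to $\F_q^*$. They vanish on non-primary elements. If $g$ is primary, with eigenvalue $\xi$ and with $d=d_f$, $\ell=\ell_f$, then (since $n$ is odd)
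\[\psi_\varphi(g)=\prod_{s=1}^{\ell-1}(1-q^{ds})\sum_{i=0}^{d-1}\varphi(\xi^{q^i}).\]
Thus $\psi_\varphi(g)$ is $P_g(1)$ times the mean of $\varphi$ over the eigenvalues of $g$, and $\psi_\varphi(1)=(q)_{n-1}$.
\item[(C)] Apart from the $\psi_\varphi$, and the products of the $\chi_k$ with the $q-1$ linear characters, every irreducible character vanishes on irreducible elements.
\end{itemize}

\begin{lemm}\label{le:hooks}
For every $g\in\GL_n(q)$ we have $\sum_{k=0}^{n-1}\chi_k(g)(-u)^k=P_g(u)$.
\end{lemm}

\begin{proof}
By (A), multiplying the left-hand side by $1-u$ gives $\sum_U{\rm St}(g|_U)(-u)^{\dim U}$, summed over the $g$-invariant subspaces $U$. The Steinberg character vanishes unless $g|_U$ is semisimple. If $U$ is a direct sum of $j_f$ copies of the simple module belonging to $f$, for each $f$, then its value is $\prod_f(-1)^{(d_f-1)j_f}q^{d_fj_f(j_f-1)/2}$. The number of such $U$ is $\prod_f\qb{\ell_f}{j_f}_{q^{d_f}}$. The sum is therefore
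\[\prod_f\sum_j\qb{\ell_f}{j}_{q^{d_f}}q^{d_fj(j-1)/2}(-u^{d_f})^j,\]
which equals $\Phi_g(u)$ by the $q$-binomial theorem.
\end{proof}

\begin{prop}\label{pr:count}
Let $\X$ and $\Y$ be the classes of $x,y\in\GL_n(q)$, and let $z$ be irreducible, with $\det z=\det x\det y$. The number of pairs in $\X\times\Y$ with product $z$ is
\begin{equation}\label{eq:count}
\frac{(q-1)|\X||\Y|}{|\GL_n(q)|}\,S,\qquad\text{where}\qquad
S=\langle P_x,P_y\rangle+([n]\rho-1)\frac{P_x(1)P_y(1)}{(q)_{n-1}}.
\end{equation}
Here $\rho$ is the proportion of the triples $(\xi,\eta,\zeta)$ of eigenvalues of $x,y,z$ which satisfy $\xi\eta=\zeta$. In particular, $S=\langle P_x,P_y\rangle$ unless $x$ and $y$ are both primary.
\end{prop}

\begin{proof}
By the Frobenius formula this number is $|\X||\Y|/|\GL_n(q)|$ times $\sum_\chi\chi(x)\chi(y)\chi(z^{-1})/\chi(1)$. We use (C). By the condition on determinants, multiplying $\chi_k$ by a linear character does not change its contribution. Hence, by (A) and Lemma~\ref{le:hooks}, these characters contribute $(q-1)\langle P_x,P_y\rangle$ in all.

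The cuspidal characters contribute nothing unless $x$ and $y$ are primary. In that case, by (B), they contribute $P_x(1)P_y(1)/(q)_{n-1}$ times the mean over $(\xi,\eta,\zeta)$ of $\sum_\varphi\varphi(\xi\eta\zeta^{-1})$, where $\varphi$ runs over all the characters not factoring through the norm. (The factor $P_{z^{-1}}(1)=n$ cancels the length of the Galois orbits.) Since $\xi\eta\zeta^{-1}$ has norm $1$, this mean is $(q^n-1)\rho-(q-1)$.
\end{proof}

\section{Positivity}\label{sec:pos}

For factorisations of an $n$-cycle in ${\rm S}_n$ there is a similar alternating sum over hooks. Goupil and Schaeffer~\cite{GS} converted it into a positive sum, and Biane~\cite{Bia} gave a short proof of their formula by a change of variables, which amounts to expanding in the polynomials $(1-u)^i(1+u)^j$. This section is modelled on that idea. We use bases of a kind familiar in the theory of $q$-series (see~\cite{Ros}).

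\subsection{Two dual bases}

For real $\theta>0$ let
\[B^\theta_{i,j}=(u)_i(-\theta u)_j\qquad\text{and}\qquad \widehat B^\theta_{i,j}=(qu)_j(-qu/\theta)_i.\]
We omit $\theta$ when it is $1$. If $-\theta q^j<\gamma<q^i$ then $1-\gamma u$ is a linear combination of $1-q^iu$ and $1+\theta q^ju$ with positive coefficients. Using this repeatedly, we obtain:
\begin{itemize}
\item[$(*)$] The product of $B^\theta_{i,j}$ and $h$ factors $1-\gamma u$, each with $-\theta q^j<\gamma<q^i$, is a linear combination of the $B^\theta_{I,J}$ with $I\ge i$, $J\ge j$ and $I+J=i+j+h$, in which every coefficient is positive.
\end{itemize}
Here $\gamma=0$ is allowed. In particular, for each $d$ we have $1=\sum_{t=0}^d\mu_tB^\theta_{t,d-t}$ with all $\mu_t>0$.

\begin{lemm}\label{le:dual}
The polynomials $B^\theta_{t,d-t}$ $(0\le t\le d)$ form a basis of $R_d$, with dual basis $\mu_t\widehat B^\theta_{t,d-t}$. Moreover,
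\begin{equation}\label{eq:binomial}
1-\gamma u^d=\sum_{t=0}^d\mu_t\big(1-(-1)^t\gamma\theta^{-t}q^{-t(d-t)}\big)B^\theta_{t,d-t}.
\end{equation}
\end{lemm}

\begin{proof}
Let $i+j=d=i'+j'$. The $i+1$ polynomials $(q^{1-s}u)_d$ with $0\le s\le i$ are linearly independent by~\eqref{eq:eval}, and are divisible by $(qu)_j$. They therefore span the multiples of $(qu)_j$ in $R_d$, which include $\widehat B^\theta_{i,j}$. By~\eqref{eq:eval}, $\langle\widehat B^\theta_{i,j},B\rangle$ is thus a linear combination of the values $B(q^{-s})$ with $0\le s\le i$, so it vanishes if $B=B^\theta_{i',j'}$ with $i'>i$. In the same way, the polynomials $(-q^{1-s}u/\theta)_d$ with $0\le s\le j$ span the multiples of $(-qu/\theta)_i$, so it is a combination of the values $B(-q^{-s}/\theta)$, and vanishes if $j'>j$. It follows that
\[1=\langle\widehat B^\theta_{i,j},1\rangle=\mu_i\langle\widehat B^\theta_{i,j},B^\theta_{i,j}\rangle,\]
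which proves the first assertion. Substituting the leading coefficient of $\widehat B^\theta_{t,d-t}$ in~\eqref{eq:form} gives $\langle\widehat B^\theta_{t,d-t},u^d\rangle=(-1)^t\theta^{-t}q^{-t(d-t)}$, and~\eqref{eq:binomial} follows.
\end{proof}

\subsection{Expanding $\Phi_g$}

Let $a,a'\ge0$ with $a+a'\le d$. We say that a polynomial has \emph{threshold $(a,a')$ in $R_d$} if, in its expansion in the basis $B_{i,j}$ ($i+j=d$), the coefficients with $i\ge a$ and $j\ge a'$ are positive and the others are zero. For instance, the constant $1$ has threshold $(0,0)$ in every $R_d$. We will use the following obvious fact:
\begin{itemize}
\item[$(**)$] If $I\ge a$, $J\ge a'$ and $a+a'\le d\le I+J$, then $d=i+j$ for some $i,j$ with $a\le i\le I$ and $a'\le j\le J$.
\end{itemize}

\begin{lemm}\label{le:product}
Suppose that $A_1$ has threshold $(a,a')$ in $R_{d_1}$ and $A_2$ has threshold $(b,b')$ in $R_{d_2}$. Then $A_1A_2$ has threshold $(\max(a,b),\max(a',b'))$ in $R_{d_1+d_2}$. If $a,b\ge1$ then $A_1A_2/(1-u)$ has this same threshold in $R_{d_1+d_2-1}$.
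\end{lemm}

\begin{proof}
We have
\[B_{i,j}B_{k,l}=B_{\max(i,k),\max(j,l)}\cdot(u)_{\min(i,k)}(-u)_{\min(j,l)}.\]
By $(*)$ this is a positive combination of exactly those $B_{I,J}$ of the same degree with $I\ge\max(i,k)$ and $J\ge\max(j,l)$. If $i,k\ge1$ then the same holds after removing the factor $1-u$ from $(u)_{\min(i,k)}$. Now expand $A_1$ and $A_2$. By $(**)$, applied to each of them, every pair $(I,J)$ allowed by the stated threshold receives a positive contribution.
\end{proof}

Let $m'(g)$ be the greatest $\ell_f$ with $d_f$ even, or $0$ if there is no such $f$. Since $n$ is odd, $m'(g)\le(n-1)/2$.

\begin{lemm}\label{le:threshold}
For every $g\in\GL_n(q)$ the polynomial $\Phi_g$ has threshold $(m(g),m'(g))$ in $R_n$. If $g$ is not primary then $P_g$ has this threshold in $R_{n-1}$.
\end{lemm}

\begin{proof}
By Lemma~\ref{le:product}, with an extra factor $1$ if $\deg\Phi_g<n$, it is enough to show that $\prod_{s=0}^{k-1}(1-q^{ds}u^d)$ has threshold $(k,k)$ in $R_{dk}$ if $d$ is even, and $(k,0)$ if $d$ is odd. We use induction on $k$, the case $k=0$ being trivial.

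Let $i+j=dk$, with $i\ge k$, and with $j\ge k$ if $d$ is even. Apply~\eqref{eq:binomial} with $q^iu$ in place of $u$, and with $\theta=q^{j-i}$ and $\gamma=q^{d(k-i)}$. Multiplying by $B_{i,j}$ gives
\[(1-q^{dk}u^d)B_{i,j}=\sum_{t=0}^d\mu_t\big(1-(-1)^tq^{-\kappa_t}\big)B_{i+t,\,j+d-t},\qquad \kappa_t=(d-t)i+tj-dk+t(d-t).\]
If $0<t<d$ then $\kappa_t=(d-t-1)i+(t-1)j+t(d-t)>0$. Also $\kappa_0=d(i-k)\ge0$, and if $d$ is even then $\kappa_d=d(j-k)\ge0$. Hence the coefficient of each $B_{I,J}$ in this sum is non-negative, and it is zero precisely when $I=k$, or $d$ is even and $J=k$. Together with $(**)$ this gives the assertion for $k+1$.
\end{proof}

\subsection{The sign of the pairing}

\begin{prop}\label{pr:pos}
Let $x,y\in\GL_n(q)$, and let $h\ge0$ be an integer with $m(x)+m(y)\le n+h$. If $h=0$, assume that $x$ is not primary. Then $\langle P_x(q^{-h}u),P_y(u)\rangle>0$.
\end{prop}

\begin{proof}
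Write $P_x(q^{-h}u)=\sum_I\sigma_IB_{I,n-1-I}$ and $P_y(u)=\sum_I\tau_I\widehat B_{I,n-1-I}$, where $0\le I\le n-1$. We claim that all the $\sigma_I$ and $\tau_I$ are non-negative, and that
\begin{align}
\sigma_I>0\quad&\text{if}\quad m(x)-h\le I\le n-1-m'(x)+h,\label{eq:sigma}\\
\tau_I>0\quad&\text{if}\quad m'(y)\le I\le n-m(y).\label{eq:tau}
\end{align}

For $h=0$ the claim about $\sigma_I$ is Lemma~\ref{le:threshold}. Let $h\ge1$. Each term $B_{i,j}$ of $\Phi_x$ contributes to $P_x(q^{-h}u)$ a positive multiple of $(q^{1-h}u)_{i-1}(-q^{-h}u)_j$. This is the product of $B_{\max(i-h,0),\max(j-h,0)}$ and factors $1-\gamma u$ with $|\gamma|<1$. By $(*)$ its coefficients are non-negative, and are positive for $i-h\le I\le i+h-1$. As $i$ takes all values from $m(x)$ to $n-m'(x)$, we obtain~\eqref{eq:sigma}.

Now consider a term $B_{i,j}$ of $\Phi_y$, so that $i\ge1$ and $m'(y)\le j\le n-m(y)$. If $j=0$ it equals $B^q_{i,0}$. Otherwise it equals $(1+u)B^q_{i,j-1}$, which by $(*)$ is a positive combination of $B^q_{i,j}$ and $B^q_{i+1,j-1}$. Since $B^q_{i,j}/(1-u)=\widehat B_{j,i-1}$, the claim about $\tau_I$ follows.

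Both ranges are non-empty by Lemma~\ref{le:threshold}, and that in~\eqref{eq:tau} lies within $0\le I\le n-1$. They overlap, because $m(x)-h\le n-m(y)$ and $m'(x)+m'(y)\le n-1$. By Lemma~\ref{le:dual} the pairing is $\sum_I\sigma_I\tau_I/\mu_I$, which is therefore positive.
\end{proof}

The case $h=0$ will deal with two classes. The case $h\ge1$ allows us to reduce the number of classes.

\begin{coro}\label{co:merge}
For any classes $\X,\Y$ of $\GL_n(q)$ there is some $w\in\X\Y$ with $\nu(w)\ge\min(n-1,\nu(\X)+\nu(\Y))$.
\end{coro}

\begin{proof}
Take $x\in\X$, $y\in\Y$ and $h=\max(1,m(x)+m(y)-n)$. The mean value of an irreducible character $\chi$ on the elements $w=xg^{-1}yg$, for $g\in\GL_n(q)$, is $\chi(x)\chi(y)/\chi(1)$. By Lemma~\ref{le:hooks} the mean value of $P_w(q^{-h})$ is thus $\langle P_x(q^{-h}u),P_y(u)\rangle$, which is positive. Since $P_w(q^{-h})=0$ whenever $m(w)>h$, some $w$ has $m(w)\le h$.
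\end{proof}

\section{Products of conjugacy classes}\label{sec:prod}

\begin{theo}\label{th:classes}
Let $n$ be an odd prime and $q$ a prime power. Let $z\in\GL_n(q)$ be irreducible, and let $\X_1,\dots,\X_r$ $(r\ge2)$ be non-central conjugacy classes whose determinants have product $\det z$. Then $z\in\X_1\cdots\X_r$ if and only if
\begin{equation}\label{eq:criterion}
\nu(\X_1)+\cdots+\nu(\X_r)\ge n
\end{equation}
and neither of the following holds:
\begin{itemize}
\item[\rm(a)] $r=2$, and for some $\lambda\in\F_q^*$ one class contains $\lambda$ times a transvection and the other contains $\lambda^{-1}z$;
\item[\rm(b)] $r=2$, $(n,q)=(3,2)$, one class consists of elements of order $4$ and the other contains $z^{-1}$.
\end{itemize}
\end{theo}

The proof occupies the rest of this section. Note that the product does not depend on the order of the classes.

\subsection{Necessity of the inequality}

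Suppose that $z=x_1\cdots x_r$ with $x_i\in\X_i$, and that~\eqref{eq:criterion} fails. Choose an eigenspace of codimension $\nu(x_i)$ for each $x_i$, with eigenvalue $\lambda_i\in\overline{\F}_q$. These eigenspaces have a common non-zero vector, so $\lambda_1\cdots\lambda_r$ is an eigenvalue of $z$, and has degree $n$ over $\F_q$. As $n$ is prime, some $\lambda_i$ has degree $n$. But then $\nu(x_i)=n-1$, and~\eqref{eq:criterion} holds after all, because the other classes are non-central.

\subsection{The case $r=2$}

Let $x\in\X_1$ and $y\in\X_2$, and assume~\eqref{eq:criterion}, that is, $m(x)+m(y)\le n$. We must decide whether the number $S$ in~\eqref{eq:count} is positive. If $x$ or $y$ is not primary, it is positive by Proposition~\ref{pr:pos}. We may therefore assume that both are primary.

Suppose first that $y$ is $\lambda$ times a unipotent element, with $a$ Jordan blocks, and put $b=n-a\ge1$. Then $P_y=(qu)_{a-1}$. Write $P_x=\sum_kA_ku^k$. Using the identities $\qb{n-1}b\qb{a-1}k=\qb{n-1}k\qb{n-1-k}b$ and $\qb{n-1}b=(q)_{n-1}/((q)_{a-1}(q)_b)$, we get
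\begin{equation}\label{eq:unip}
\qb{n-1}bS=\sum_kA_k\qb{n-1-k}b+\frac{([n]\rho-1)P_x(1)}{(q)_b}.
\end{equation}

\medskip\noindent\emph{Case 1: $x$ is also a scalar multiple of a unipotent element.}
Let $c=m(x)$, so that $1\le c\le b$. Let $H_j$ denote the complete homogeneous symmetric polynomial of degree $j$. The divided difference of $v^j$ at the points $1,q,\dots,q^b$ is $H_{j-b}(1,q,\dots,q^b)=\qb jb$. Hence the sum in~\eqref{eq:unip} is the divided difference at these points of
\[v^{n-1}P_x(1/v)=v^{n-c}(v-q)\cdots(v-q^{c-1}).\]
This equals the divided difference of $v^{n-c}$ at $1,q^c,\dots,q^b$, which is $H_{a-1}(1,q^c,\dots,q^b)\ge1$. Since $\rho=0$, the last term in~\eqref{eq:unip} is $-1/\prod_{i=c}^b(1-q^i)$. It is positive if $b=c$, and has modulus at most $1/3$ otherwise. Thus $S>0$.

\medskip\noindent\emph{Case 2: $x$ is irreducible.}
Now $P_x=1+u+\cdots+u^{n-1}$ and $\rho=\delta/n$, where $\delta=1$ if $\lambda x$ is conjugate to $z$, and $\delta=0$ otherwise. Thus
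\[\qb{n-1}bS=\sum_{j=b}^{n-1}\qb jb+\frac{\delta[n]-n}{(q)_b}.\]
If $b=1$ this equals $(1-\delta)[n]/(q-1)$, which vanishes exactly in case (a). If $b=2$ and $n=3$ it equals $1+(\delta[3]-3)/((q-1)(q^2-1))$. This is positive unless $q=2$ and $\delta=0$, when it is zero; that is case (b). If $b\ge2$ and $n\ge5$ it is positive, since
\[\qb{n-1}b\,|(q)_b|\ge(q^{n-1}-1)(q^{n-2}-1)>[n]>|\delta[n]-n|.\]

\medskip\noindent\emph{Case 3: $x$ and $y$ are both irreducible.}
This is the only remaining possibility. The degrees $\chi_k(1)$ increase with $k$, and $\chi_1(1)\ge6$, so $\langle P_x,P_y\rangle=\sum_k(-1)^k/\chi_k(1)\ge5/6$. Hence $S\ge5/6-n^2/(q)_{n-1}$. This is positive if $n=3$ and $q\ge3$, when $(q)_2\ge16$, and if $n\ge5$, when $(q)_{n-1}\ge21(2^{n-1}-1)>2n^2$. In $\GL_3(2)$ the two irreducible classes contain $z,z^2,z^4$ and $z^3,z^5,z^6$ respectively, and $z=z^4z^4=z^2z^6=z^3z^5$.

\subsection{The case $r\ge3$}

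By Corollary~\ref{co:merge} we may replace $\X_1$ and $\X_2$ with a single class $\W\subseteq\X_1\X_2$, with $\nu(\W)\ge2$, in such a way that~\eqref{eq:criterion} still holds. It is therefore sufficient to take $r=3$, and to arrange that the pair $\W,\X_3$ is not exceptional.

If $(n,q)\ne(3,2)$, order the classes so that $\nu(\X_3)$ is greatest. Exception (a) would require $\nu(\X_3)=1$, with $\W$ irreducible. Then $\nu(\X_1)+\nu(\X_2)=2<n$, contradicting the necessity of~\eqref{eq:criterion} for the inclusion $\W\subseteq\X_1\X_2$.

In $\GL_3(2)$ the class of elements of order $3$ has $\nu=2$ and occurs in neither exception. If it is one of the given classes, we take it as $\X_3$. If not, it lies in $\X_1\X_2$ and we take it as $\W$. Indeed, when the elements of $\X_1$ and $\X_2$ have order $2$ or $4$ this inclusion can be seen in a subgroup ${\rm S}_4$; and when $\X_1$, say, is irreducible, the case $r=2$ gives $\X_1\subseteq\W\X_2^{-1}$, which is equivalent to it. This completes the proof of Theorem~\ref{th:classes}. \qed

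\begin{rema}
The theorem is false as it stands for composite $n$, a case we do not treat. For example, $\GL_4(2)$ has involutions with $\nu=2$, but its elements of order $15$ are not conjugate to their inverses, so they are not products of two involutions.
\end{rema}

\section{Dessins with projective monodromy groups}\label{sec:proj}

From now on $p\ge5$ is a prime. A dessin of type $(3,2,p)$ and degree $p+\varepsilon$, where $\varepsilon=0$ or $1$, is a triple $(x,y,z)$ in ${\rm S}_{p+\varepsilon}$, taken up to simultaneous conjugation, which satisfies $x^3=y^2=z^p=xyz=1$ and generates a transitive group, its monodromy group. This group is perfect and primitive, and $z$ is a $p$-cycle. The passport is thus determined by the numbers $\alpha$ and $\beta$ of fixed points of $x$ and $y$, and we will denote it simply by $(\alpha,\beta)$. By Euler's formula the genus $g$ is given by
\begin{equation}\label{eq:genus}
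4\alpha+3\beta+12g=p+6-5\varepsilon.
\end{equation}

Let $p=[n]$ be a projective prime, where $q$ is the $e$-th power of a prime. The case $n=2$ is settled in~\cite[\S10]{JZ}, so let $n\ge3$. We recall some facts from~\cite[\S\S8, 10]{JZ}. The integer $n$ is a prime not dividing $q-1$, so that $G:=\PSL_n(q)={\rm SL}_n(q)$. Thus $\GL_n(q)$ is the direct product of $G$ and the scalars, and classes of $G$ are classes of $\GL_n(q)$. The elements of order $p$ in $G$, the Singer cycles, are irreducible, and form $(p-1)/n$ classes of size $|G|/p$. By a theorem of Bereczky~\cite{Ber}, each of them lies in a unique maximal subgroup of $G$, which has the form ${\rm C}_p\rtimes{\rm C}_n$.

\subsection{Elements of orders $2$ and $3$}

Write $\gamma_i=|\GL_i(q)|$, with $\gamma_0=1$, and let $C(w)$ denote the centraliser of an element $w$ in $\GL_n(q)$.

For each $b$ with $1\le b\le(n-1)/2$ there is one class of involutions $y\in G$ with $\nu(y)=b$, and there are no others. If $q$ is even, $y$ has $b$ Jordan blocks of size $2$. If $q$ is odd, its eigenspaces have dimensions $b$ and $n-b$, the one of even dimension belonging to $-1$. In the action on the points of $\mathbb P^{n-1}(\F_q)$ we have:
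\[\renewcommand{\arraystretch}{1.25}
\begin{array}{|c||c|c|c|}\hline
 & \beta & \Phi_y & |C(y)|\\ \hline
q\text{ odd} & [b]+[n-b] & (u)_b(u)_{n-b} & \gamma_b\gamma_{n-b}\\
q\text{ even} & [n-b] & (u)_{n-b} & q^{b(2n-3b)}\gamma_b\gamma_{n-2b}\\ \hline
\end{array}\]

The classes of elements $x\in G$ with $x^3=1$ correspond to the triples $\mathbf c=(c_0,c_1,c_2)$ of non-negative integers, with sum $n$, which satisfy the condition in the next table. If $3\nmid q$ then $c_i$ is the multiplicity of the eigenvalue $\omega^i$, where $\omega$ is a primitive cube root of $1$. If $3\mid q$ then $c_i$ is the number of Jordan blocks of size greater than $i$. In either case $m(x)=\max c_i$.
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{|c||c|c|c|c|}\hline
q\bmod 3 & \text{condition} & \alpha & \Phi_x & |C(x)|\\ \hline
1 & 3\mid c_1-c_2 & [c_0]+[c_1]+[c_2] & (u)_{c_0}(u)_{c_1}(u)_{c_2} & \gamma_{c_0}\gamma_{c_1}\gamma_{c_2}\\
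2 & c_1=c_2 & [c_0] & (u)_{c_0}(u)_{c_1}(-u)_{c_1} & \gamma_{c_0}|\GL_{c_1}(q^2)|\\
0 & c_0\ge c_1\ge c_2 & [c_0] & (u)_{c_0} & q^s\gamma_{c_0-c_1}\gamma_{c_1-c_2}\gamma_{c_2}\\ \hline
\end{array}\]
In the last entry $s=2c_0c_1+2c_1c_2-c_1^2-c_2^2$. We call such a pair $(b,\mathbf c)$ \emph{admissible} if $c_0,c_1,c_2\le b$.

\subsection{The enumeration}

\begin{theo}\label{th:proj}
Let $p=(q^n-1)/(q-1)$ be prime, with $n\ge3$. The passports of the dessins of type $(3,2,p)$ and degree $p$ with monodromy group $\PSL_n(q)$ are exactly the pairs $(\alpha,\beta)$ which the tables assign to admissible pairs $(b,\mathbf c)$. The number of such dessins with a given passport is the sum, over the admissible pairs giving that passport, of the positive numbers
\begin{equation}\label{eq:D}
D(b,\mathbf c)=\frac{p-1}{ne}\cdot\frac{(q-1)\gamma_n}{p\,|C(x)|\,|C(y)|}\,\langle P_x,P_y\rangle.
\end{equation}
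There is always at least one admissible pair.
\end{theo}

\begin{proof}
Let $\X$ and $\Y$ be the classes of elements of orders $3$ and $2$ given by $\mathbf c$ and $b$. The inequality $\nu(\X)+\nu(\Y)\ge n$ says that $(b,\mathbf c)$ is admissible. Neither class is irreducible, so the exceptions in Theorem~\ref{th:classes} do not arise. Thus $\X\Y$ contains every Singer cycle if $(b,\mathbf c)$ is admissible, and none otherwise.

If $q$ is odd then $y$ is not primary, and if $q$ is even then $x$ is not. By Proposition~\ref{pr:count}, the number of pairs in $\X\times\Y$ whose product has order $p$ is therefore
\[\frac{p-1}n\cdot\frac{|G|}p\cdot\frac{(q-1)\gamma_n}{|C(x)|\,|C(y)|}\,\langle P_x,P_y\rangle.\]
Each such pair generates a non-trivial perfect group, which cannot lie in ${\rm C}_p\rtimes{\rm C}_n$, and so must be $G$. Two generating pairs define the same dessin if and only if they are conjugate in the normaliser of $G$ in ${\rm S}_p$. This normaliser is ${\rm P\Gamma L}_n(q)$, of order $e|G|$; it preserves passports and acts semiregularly on generating pairs. Dividing by its order gives~\eqref{eq:D}. (The action on hyperplanes gives no further dessins, since its image in ${\rm S}_p$ is conjugate to that of the action on points.)

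Finally, take $b=(n-1)/2$. If $n=3$ let $\mathbf c=(1,1,1)$. If $n=3t+1$ let $\mathbf c=(t+1,t,t)$. If $n=3t+2$ let $\mathbf c=(t,t+1,t+1)$ for $3\nmid q$, and $(t+1,t+1,t)$ for $3\mid q$. These pairs are admissible, since $t+1\le(n-1)/2$ for $n\ge5$.
\end{proof}

Together with the known case $n=2$, this proves the conjecture of Jones and Zvonkin.

\begin{coro}
For every projective prime $p=(q^n-1)/(q-1)>3$, the group $\PSL_n(q)$ is the monodromy group of a dessin of type $(3,2,p)$ and degree $p$.
\end{coro}

\begin{exam}\label{ex:known}
For $n=3$ the only admissible pair is $b=1$, $\mathbf c=(1,1,1)$, and~\eqref{eq:D} gives $(p-1)/3e$ dessins. For $\PSL_5(2)$ the only one is $b=2$, $\mathbf c=(1,2,2)$. Here $P_x=(1-u^2)(1-4u^2)$ and $P_y=(1-2u)(1-4u)$, so $\langle P_x,P_y\rangle=1-40/280=6/7$ and there are six dessins. These values agree with those obtained from character tables in~\cite{JZ}.
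\end{exam}

\begin{exam}\label{ex:127}
For $n=7$ we must have $b=3$. The primes $127$ and $1093$ give the following $72$ and $1560$ dessins.
\[\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c||c|c|c|c|c|}\hline
p & G & \mathbf c & \langle P_x,P_y\rangle & (\alpha,\beta) & \text{genus} & D(3,\mathbf c)\\ \hline
127 & \PSL_7(2) & (1,3,3) & 24/31 & (1,15) & 7 & 18\\
 & & (3,2,2) & 12/31 & (7,15) & 5 & 54\\ \hline
1093 & \PSL_7(3) & (3,3,1) & 432/847 & (13,53) & 74 & 156\\
 & & (3,2,2) & 432/847 & (13,53) & 74 & 1404\\ \hline
\end{array}\]
\end{exam}

\begin{rema}
The method is not confined to the periods $3$ and $2$. Let $\X$ and $\Y$ be any non-identity classes of $G$, whose elements do not both have order $n$ or both have order $p$. Then there is a dessin $(x,y,z)$ of degree $p$, with one face, monodromy group $G$, $x\in\X$ and $y\in\Y$, if and only if $\nu(\X)+\nu(\Y)\ge n$. Indeed, the exceptions in Theorem~\ref{th:classes} exclude at most one of the $(p-1)/n\ge2$ classes of Singer cycles, and the condition on the orders prevents the triple from lying in ${\rm C}_p\rtimes{\rm C}_n$.
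\end{rema}

\section{Dessins with affine monodromy groups}\label{sec:aff}

Let $p=2^n-1\ge31$ be a Mersenne prime. For $q=2$ the triple $\mathbf c$ is determined by $c=c_0$, and we write $D(b,c)$ for $D(b,\mathbf c)$. Admissibility now means that
\begin{equation}\label{eq:adm2}
c\text{ is odd}\qquad\text{and}\qquad n-2b\le c\le b\le(n-1)/2.
\end{equation}
Jones and Zvonkin~\cite[\S12]{JZ} constructed dessins with monodromy group $\AGL_n(2)$ by lifting a generating triple of $\GL_n(2)$. Now that all such triples are counted, their method gives a complete enumeration.

\begin{theo}\label{th:aff}
The dessins of type $(3,2,p)$ and degree $p+1$ with monodromy group $\AGL_n(2)$ consist of the following, for each pair $(b,c)$ satisfying~\eqref{eq:adm2}:
\begin{itemize}
\item[\rm(a)] $(2^{b-c}-1)\,D(b,c)$ dessins with passport $(2^c,2^{n-b})$;
\item[\rm(b)] $(2^{n-b-c}-2^{b-c})\,D(b,c)$ dessins with passport $(2^c,0)$.
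\end{itemize}
The first number is positive if and only if $c<b$, and the second is always positive.
\end{theo}

\begin{proof}
The group $\AGL_n(2)$ is its own normaliser in ${\rm S}_{p+1}$, so we have to count its generating triples up to conjugacy. The linear parts of such a triple form a generating triple $(x,y,z)$ of type $(3,2,p)$ for $\GL_n(2)$. Up to conjugacy there are $D(b,c)$ of these with parameters $(b,c)$, each with trivial centraliser. We may therefore fix $(x,y,z)$, and count its lifts up to conjugation by the translation group $V$.

The map $t\mapsto tx+v$ has order $3$ if and only if $v\in\ker(1+x+x^2)$, a space of dimension $n-c$. This space is the image of $1+x$, so the map then fixes $2^c$ points. The map $t\mapsto ty+w$ has order $2$ if and only if $w\in\ker(1+y)$, a space of dimension $n-b$. It fixes $2^{n-b}$ points if $w$ is in the image of $1+y$, which has dimension $b$, and none otherwise. The product of the two maps has a fixed point, because $1+xy$ is invertible, so it has order $p$. As $V$ acts semiregularly on these lifts, there are $2^{n-b-c}$ orbits, and in $2^{b-c}$ of them the involution has fixed points.

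Since $V$ is an irreducible module, a lift generates either $\AGL_n(2)$ or a complement for $V$. Now $H^1(\GL_n(2),V)=0$ for $n>3$ by~\cite{Bell}, so every complement is the stabiliser of a point. Hence exactly one orbit fails to generate, namely that of $v=w=0$.
\end{proof}

\begin{exam}\label{ex:aff}
For $p=31$ we obtain six planar dessins, which are those listed in~\cite[\S14]{JZ}, and twelve of genus $2$ with passport $(2,0)$. (By~\eqref{eq:genus} the passport $(2,0)$ has genus $(p-7)/12$; the value $(p+5)/12$ given for it in~\cite[\S12]{JZ} is too large by $1$.) For $p=127$ there are $54$, $54$ and $72$ dessins with passports $(2,16)$, $(8,0)$ and $(2,0)$, of genus $6$, $8$ and $10$ respectively.
\end{exam}

\section{Dessins with alternating monodromy groups}\label{sec:alt}

It is shown in~\cite[\S\S4, 8, 10--12]{JZ}, using the classification of finite simple groups, that a dessin of type $(3,2,p)$ and degree $p$ or $p+1$ has an alternating monodromy group unless it has one of the groups in Theorems~\ref{th:proj} and~\ref{th:aff}, or is one of the following:
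\begin{itemize}
\item[(i)] for each Fermat prime $p=2^e+1\ge17$, the $(p-1)/2e$ dessins of degree $p$ with group $\PSL_2(2^e)$ and passport $(2,1)$;
\item[(ii)] Klein's two dessins of degree $11$ with group $\PSL_2(11)$ and passport $(2,3)$;
\item[(iii)] for each $p$, one dessin of degree $p+1$ with group $\PSL_2(p)$, where $\alpha=2$ or $0$ as $p\equiv\pm1$ mod~$(3)$, and $\beta=2$ or $0$ as $p\equiv\pm1$ mod~$(4)$;
\item[(iv)] two dessins with group ${\rm M}_{12}$ for each of the passports $(3,0)$ and $(0,4)$ in degree $12$, and two with group ${\rm M}_{24}$ for each of $(6,0)$ and $(0,8)$ in degree $24$.
\end{itemize}
We can therefore count the alternating dessins by subtraction, once we know the total number with a given passport. This follows from a known formula (see~\cite{WL,Cha}): the number of one-face maps of genus $g$ with $2k+1$ edges and all vertices of valency $1$ or $3$, rooted at a vertex of valency $1$, is
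\begin{equation}\label{eq:precubic}
\frac{(2k)!}{12^g\,g!\,k!\,(k+1-3g)!}.
\end{equation}
Such a map has $k+2-3g$ leaves and $k+g$ vertices of valency $3$.

\begin{theo}\label{th:alt}
Let $\alpha,\beta,g\ge0$ be integers satisfying~\eqref{eq:genus}, and let $k=\alpha+\beta+3g+\varepsilon-2$. The number of dessins of type $(3,2,p)$, degree $p+\varepsilon$ and passport $(\alpha,\beta)$ is
\[T=\frac{(2k)!}{12^g\,g!\,k!\,\alpha!\,\beta!}.\]
At least one of them has monodromy group ${\rm A}_{p+\varepsilon}$, except when the degree is $6$, $7$ or $8$, or the degree is $12$ and $\beta=0$. In those cases none has.
\end{theo}

\begin{proof}
By~\eqref{eq:genus} we have $4k=p-2-\varepsilon+\beta$, so $k\ge(p-3)/4>0$. Regard a dessin as a bipartite map, with black and white vertices for the cycles of $x$ and $y$, and suppress the white vertices of valency $2$. If $\varepsilon=1$, the face of valency $1$ is now bounded by a loop; delete this loop and colour the resulting leaf red. We obtain a one-face map with valencies $1$ and $3$, having $\alpha$ black, $\beta$ white and $\varepsilon$ red leaves, and this construction is reversible.

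The dessins have no non-trivial automorphisms, since their monodromy groups are primitive and not regular. Let $L=\alpha+\beta+\varepsilon=k+2-3g$. Multiplying~\eqref{eq:precubic} by the number $L!/(\alpha!\,\beta!)$ of colourings, and dividing by the number $L$ of roots, gives $T$.

For $p\le11$ the possibilities are as follows, and the assertion about the groups follows from (i)--(iv) and Example~\ref{ex:known}.
\[\begin{array}{|c||c|c|c|c|c|c|c|c|}\hline
\text{degree} & 5 & 6 & 7 & 8 & 11 & 12 & 12 & 12\\ \hline
(\alpha,\beta) & (2,1) & (0,2) & (1,3) & (2,0) & (2,3) & (3,0) & (0,4) & (0,0)\\ \hline
T & 1 & 1 & 2 & 1 & 10 & 2 & 5 & 1\\ \hline
\text{alternating} & 1 & 0 & 0 & 0 & 8 & 0 & 3 & 0\\ \hline
\end{array}\]

Now let $p\ge13$. We first show that $T$ is at least the Catalan number $C_k=(2k)!/(k!\,(k+1)!)$. Put $s=L-1$. Then $\alpha!\,\beta!\le s!$, where for $\varepsilon=0$ we use the fact that $\alpha,\beta\ge1$. Hence
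\[\frac{T}{C_k}\ge\frac{(s+3g)!}{s!\,12^g\,g!}=\prod_{i=1}^g\frac{(s+3i)(s+3i-1)(s+3i-2)}{12i}.\]
Every factor is at least $1$, except that for $s=0$ the first is $1/2$, the second then being $5$. The case $s=0$, $g=1$ occurs only for $p=11$, so $T\ge C_k$.

The projective primes with $13\le p<257$ are $13$, $17$, $31$, $73$ and $127$. By (i)--(iv) and Examples~\ref{ex:known}, \ref{ex:127} and~\ref{ex:aff}, a given passport has at most $4$ non-alternating dessins if $13\le p\le29$, and at most $73$ if $31\le p<257$. In these ranges $T\ge C_3=5$ and $T\ge C_7=429$ respectively.

Finally let $p\ge257$, and put $l=\log_2(p+1)$. A permutation group $H$ of degree $p+\varepsilon$ accounts for at most $|H|$ dessins: we may take $z$ in a fixed Sylow $p$-subgroup, of order $p$, and this subgroup acts semiregularly by conjugation on the generating pairs $(x,z)$. In degree $p$ the non-alternating groups are the $\PSL_n(q)$, at most one for each $n\le l$, of order less than $q^{n^2-1}<p^{n+1}$. In degree $p+1$ there is the dessin (iii), and possibly a group $\AGL_l(2)$, of order less than $(p+1)^{l+1}$. So there are fewer than $(p+1)^{l+2}$ non-alternating dessins. On the other hand $C_k>3^k$ for $k\ge17$, since this holds for $k=17$ and $C_{k+1}/C_k\ge3$ for $k\ge4$. Thus
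\[T>3^{(p-3)/4}>(p+1)^{l+2}.\]
For the last inequality, the natural logarithms of the two sides at $p=257$ are greater than $69$ and less than $56$ respectively, and the former has the greater derivative for $p\ge257$.
\end{proof}

\section{Summary}\label{sec:sum}

Combining the last three sections with the results quoted from~\cite{JZ}, we obtain the complete census.

\begin{theo}
Let $p\ge5$ be prime. The dessins of type $(3,2,p)$ and degree $p$ or $p+1$ are distributed among passports and monodromy groups as follows.
\begin{itemize}
\item[\rm(a)] For $n\ge3$ the group $\PSL_n(q)$ occurs whenever $p=(q^n-1)/(q-1)$. Its passports are those of the admissible pairs, and its dessins are counted by~\eqref{eq:D}.
\item[\rm(b)] The group $\AGL_n(2)$ occurs whenever $p=2^n-1\ge31$, with the passports and numbers in Theorem~\ref{th:aff}.
\item[\rm(c)] The other non-alternating dessins are those listed in {\rm(i)--(iv)} of Section~\ref{sec:alt}.
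\item[\rm(d)] The alternating group occurs for every passport allowed by Euler's formula, apart from five of degree at most $12$. The number of its dessins is $T$ minus the number with that passport in {\rm(a)--(c)}.
\end{itemize}
\end{theo}

\end{document}
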